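\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Cs}{\mbox{${\rm C}^\ast$}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\title[Crossed products and strong orbit equivalence]{Crossed products and strong orbit equivalence of amenable minimal Cantor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~37B05, Secondary~46L35, 46L80, 37A20}
\keywords{\Cs -algebras; amenable actions; free groups; Cantor systems; strong orbit equivalence.}
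\begin{document}
\begin{abstract}
We show that no amenable minimal Cantor system of a free group $\F_n$, $n\geq 2$,
is determined by its crossed product, even up to strong orbit equivalence.
Each has continuum many almost one-to-one extensions
which have the same crossed product and are mutually not strongly orbit equivalent.
The same holds for every free amenable minimal Cantor system of a non-amenable group,
or of a finitely generated group which is not virtually cyclic.
Hence $\Z$ is the only nontrivial finitely generated torsion free exact group
for which the Giordano--Putnam--Skau theorem on crossed products is valid.
We also prove a rigidity theorem: the strong orbit equivalence class of the diagonal action
of the boundary action and a free profinite action
determines the profinite action up to virtual conjugacy.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
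\subsection{Introduction}
This paper concerns the information on a minimal Cantor system that is contained in its crossed product.
For the group $\Z$, a theorem of Giordano, Putnam, and Skau \cite{GPS} describes this information exactly.
Two systems have isomorphic crossed products if and only if they are strongly orbit equivalent,
that is, orbit equivalent with cocycles having at most one point of discontinuity.
For other groups, the natural class to consider is that of free amenable minimal Cantor systems.
Their crossed products are now known to be classified by $K$-theory and traces \cite{GGKN, GL, ET}.
What remains is to see whether this classification has a dynamical meaning, as it does for $\Z$.

Suzuki \cite{Suz} raised this question for the free groups $\F_n$.
He extended the definition of strong orbit equivalence to arbitrary groups
and proved that, for free groups, it preserves $K_0$.
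He then showed that the Giordano--Putnam--Skau theorem does hold
for the diagonal actions of the boundary actions and products of odometers,
and presented this as an encouraging sign for the general case.

Our aim is to settle the question.
The answer is negative for \emph{every} amenable minimal Cantor system of $\F_n$.
Moreover, for free actions, it is negative for all non-amenable groups
and for all finitely generated groups which are not virtually cyclic.
It remains negative if the cocycles are allowed countably many points of discontinuity.

The proof has two parts.
The first is a way to write an arbitrary binary sequence into a given system without changing its $K$-theory.
We split the points of a thin closed set in two.
The orbit relation on this set is approximately finite,
and we let it interchange the two halves according to the Thue--Morse sign.
The signs make the new $K$-classes cancel.
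The second part is a counting argument.
Unless the group is virtually cyclic, one can travel along orbits while staying away from a given countable closed set.
Along such paths a strong orbit equivalence is described by finitely many data,
and these data suffice to read the sequence.

For $\Z$-actions, almost one-to-one extensions with controlled $K$-theory were constructed by
Gjerde and Johansen \cite{GJ}, Sugisaki \cite{Sug}, and Deeley, Putnam, and Strung \cite{DPS}.
Putnam's excision theorem \cite{Put} is a general tool for such computations.
Our construction belongs to this circle of ideas, although we compute by a direct homotopy argument.
The examples of \cite{GJ}, and those of Phillips \cite{Phi2} on manifolds,
show that the Giordano--Putnam--Skau theorem fails when one changes the space.
Here we keep the Cantor set and change the group.
One-endedness was used to prove the rigidity of continuous cocycles in \cite{CJ}.
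Our last section is related to the work of Li \cite{Li} and of Cortez and Medynets \cite{CM}
on continuous orbit equivalence of profinite actions.
The new feature there is that the profinite action is recovered from an amenable extension of it,
by an orbit equivalence whose cocycles need not be continuous.

\subsection{Main results}
\begin{Thm}[Theorem \ref{Thm:main}]\label{Thmint:main}
Let $\Gamma$ be a countable group which is either non-amenable, or finitely generated and not virtually cyclic.
Let $\alpha$ be a free amenable minimal Cantor $\Gamma$-system.
When $\Gamma=\F_n$, freeness may be omitted.
Then there are continuum many amenable minimal Cantor $\Gamma$-systems with the following properties.
\begin{itemize}
\item Each of them is an almost one-to-one extension of $\alpha$.
\item Their crossed products are all isomorphic to that of $\alpha$.
\item No two of them are strongly orbit equivalent.
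\end{itemize}
\end{Thm}
Thus the Giordano--Putnam--Skau theorem characterizes the integers.
\begin{Cor}[Corollary \ref{Cor:Z}]
Let $\Gamma$ be a nontrivial finitely generated torsion free exact group.
Crossed products classify the free amenable minimal Cantor $\Gamma$-systems up to strong orbit equivalence
if and only if $\Gamma\cong\Z$.
\end{Cor}
We next determine what strong orbit equivalence does remember for the free systems
of the kind constructed in \cite[Theorem 4.10]{Suz}.
Let $\beta_n$ be the boundary action of $\F_n$.
\begin{Thm}[Theorem \ref{Thm:rig}]
Let $\alpha$ and $\alpha'$ be free profinite Cantor systems of $\F_n$ and $\F_m$.
Then $\beta_n\times\alpha$ and $\beta_m\times\alpha'$ are strongly orbit equivalent
if and only if they are continuously orbit equivalent,
if and only if $n=m$ and $\alpha$ is virtually conjugate to $\alpha'$.
\end{Thm}
This gives explicit examples.
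Fix a prime $p$.
For a transcendental $\lambda\in\Z_p^\times$, let $\alpha_\lambda$ be the action of $\F_2$ on $\SL_2(\Z_p)$
whose generators are the left translations by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\\lambda&1\end{smallmatrix}\right)$.
\begin{Cor}[Corollary \ref{Cor:SL}]
The crossed product of $\beta_2\times\alpha_\lambda$ does not depend on $\lambda$, up to isomorphism.
If $\lambda$ and $\mu$ are algebraically independent over $\Q$,
then $\beta_2\times\alpha_\lambda$ and $\beta_2\times\alpha_\mu$ are not strongly orbit equivalent.
\end{Cor}

\section{Preliminaries}
All acting groups are countable and discrete.
A Cantor system is an action on the Cantor set.
We refer to \cite{BO} for amenable actions.
Amenability passes to extensions, and the full and reduced crossed products of an amenable action coincide.
A factor map between minimal systems is almost one-to-one if some fibre is a single point.

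\subsection{Arrows and partial translations}
Let $\Gamma\acts X$ be a Cantor system.
An element $(g,x)$ of the transformation groupoid $\Gamma\times X$ is called an arrow from $x$ to $gx$.
A \emph{partial translation} is an injective map $\tau(x)=\kappa(x)x$ on a clopen set $B$,
given together with the locally constant map $\kappa\colon B\to\Gamma$.
Its arrows are the pairs $(\kappa(x),x)$.
Partial translations are composed and inverted by composing and inverting their arrows.

A closed set $Y\subset X$ is \emph{wandering} if $gY\cap Y=\emptyset$ for all $g\neq e$.
If the system is minimal, such a set is nowhere dense and is null for every invariant probability measure.

\subsection{Strong orbit equivalence}
An orbit equivalence between Cantor systems $\Gamma\acts X$ and $\Lambda\acts Z$
is a homeomorphism $h\colon X\to Z$ which maps orbits onto orbits.
An orbit cocycle of $h$ is a map $c\colon\Gamma\times X\to\Lambda$ with $h(gx)=c(g,x)h(x)$.
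The systems are continuously orbit equivalent if, for some $h$, both $h$ and $h^{-1}$ have continuous orbit cocycles.
\begin{Def}[{\cite[Definition 5.7]{Suz}}]\label{Def:SOE}
Call $h$ \emph{elementary} if it has an orbit cocycle $c$ such that
$c(s,\cdot)$ has at most one point of discontinuity for every $s$ in some generating set of $\Gamma$,
and the corresponding condition holds for $h^{-1}$.
Two Cantor systems are \emph{strongly orbit equivalent} if they are joined by a finite chain of elementary orbit equivalences.
The intermediate systems may be actions of other groups.
\end{Def}
We work with a weaker relation.
Say that $x\in X$ is \emph{regular} for $g\in\Gamma$ if there is $\lambda\in\Lambda$
with $h(gx')=\lambda h(x')$ for all $x'$ near $x$.
The remaining points form a closed set $\Sing_h(g)$.
We have $\Sing_h(g^{-1})=g\Sing_h(g)$ and
\begin{equation}\label{eq:sing}
\Sing_h(gg')\subset \Sing_h(g')\cup g'^{-1}\Sing_h(g).
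\end{equation}
\begin{Def}
An orbit equivalence $h$ is \emph{tame} if the sets $\Sing_h(g)$ and $\Sing_{h^{-1}}(\lambda)$
are countable for all $g\in\Gamma$ and $\lambda\in\Lambda$.
\end{Def}
\begin{Lem}\label{Lem:SOE}
Tame orbit equivalence is an equivalence relation, and it is implied by strong orbit equivalence.
Strongly orbit equivalent systems have isomorphic groups of coinvariants $C(X,\Z)_\Gamma$,
by an isomorphism preserving the unit and the classes of nonnegative functions.
\end{Lem}
\begin{proof}
Elementary orbit equivalences are tame by \eqref{eq:sing}.
Composites of tame orbit equivalences are tame, because
\[\Sing_{h'h}(g)\subset\Sing_h(g)\cup\bigcup_{\lambda\in\Lambda}h^{-1}(\Sing_{h'}(\lambda)).\]
The last assertion is proved as in \cite[Lemma 5.9]{Suz}.
Let $h$ be elementary, $s$ a generator, and $E\subset X$ a clopen set.
The function $c(s,\cdot)$ is locally constant on $E$ or on its complement.
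In either case $\chi_{h(E)}-\chi_{h(sE)}$ is a sum of $\Lambda$-coboundaries.
By symmetry, $h$ identifies the two groups of coboundaries.
\end{proof}

\subsection{Classification of the crossed products}
We use the following known results.
\begin{Thm}\label{Thm:known}
Let $\Gamma\acts X$ be an amenable minimal Cantor system.
Assume that it is free or that $\Gamma=\F_n$.
\begin{enumerate}[\upshape (1)]
\item If $\Gamma$ is non-amenable, then $C(X)\rtimes\Gamma$ is a Kirchberg algebra in the UCT class,
and $X$ is mapped into any given nonempty clopen set by some partial translation.
\item If $\Gamma$ is amenable, then $C(X)\rtimes\Gamma$ is simple, nuclear, $\mathcal{Z}$-stable, and in the UCT class.
\end{enumerate}
\end{Thm}
For non-amenable hyperbolic groups, (1) follows from \cite[Theorems B and C]{GGKN}.
This covers non-free actions of $\F_n$, since amenable minimal actions of $\F_n$ are topologically free.
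For general groups, (1) follows from the theorem of Elek and Tim\'ar \cite[Theorem 1]{ET}.
Statement (2) is due to Kerr and Naryshkin \cite{KN} for elementary amenable groups,
and to Glasner and Liu \cite{GL} in general.
The UCT comes from \cite{Tu}.

Call a factor map $\pi\colon X'\to X$ of $\Gamma$-systems \emph{neutral} if
the inclusion $C(X)\rtimes\Gamma\to C(X')\rtimes\Gamma$ induces isomorphisms on $K_0$ and $K_1$,
and $\pi_*$ is a bijection between the (possibly empty) sets of invariant probability measures.
\begin{Cor}\label{Cor:iso}
If two systems as in Theorem $\ref{Thm:known}$ are related by a neutral factor map,
then their crossed products are isomorphic.
\end{Cor}
\begin{proof}
For non-amenable $\Gamma$, this is the Kirchberg--Phillips theorem \cite{Phi}.
For amenable $\Gamma$, the actions are free, so the traces correspond to the invariant measures.
Hence the inclusion induces an isomorphism of the invariant consisting of
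$K_0$, $[1]_0$, $K_1$, the traces, and their pairing with $K_0$.
This invariant classifies unital separable simple nuclear $\mathcal{Z}$-stable \Cs -algebras in the UCT class;
see \cite{CGSTW} and the references there.
\end{proof}

\subsection{Balanced sequences}\label{ss:bal}
For $a\in(0,1)$, let $\mathcal{S}_a$ be the set of one-sided binary sequences
in which every block of length $n$ contains between $na-1$ and $na+1$ ones, for every $n$.
This set is closed and shift invariant.
It is nonempty, as it contains $(\lfloor (n+1)a\rfloor-\lfloor na\rfloor)_n$.
The frequency of ones in each of its elements is $a$.
So the sets $\mathcal{S}_a$ are mutually disjoint,
and $\mathcal{S}_a$ contains no eventually periodic sequence when $a$ is irrational.
For a compact set $\Theta\subset(0,1)$, the union $\bigcup_{a\in\Theta}\mathcal{S}_a$ is closed,
and the frequency is a continuous function on it.

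\subsection*{Notation}
\begin{itemize}
\item For the free group $\F_n$, we always assume $2\leq n<\infty$.
\item The characteristic function of a set $E$ is denoted by $\chi_E$.
\item For a binary word $v$, $|v|$ denotes the number of ones in $v$.
\item The diagonal action of $\alpha$ and $\beta$ is denoted by $\alpha\times\beta$.
\end{itemize}

\section{Construction of neutral extensions}\label{sec:ext}
The next theorem records a binary sequence $t$ in a neutral extension.
The map $\iota$ describes what an observer can see of a point,
and property (2) says that this is enough to read $t$.
\begin{Thm}\label{Thm:ext}
Let $\Gamma\acts X$ be an amenable minimal Cantor system and $Y\subset X$ a nonempty closed wandering set.
Let $\iota\colon X\to Q$ be a continuous map to a totally disconnected compact metrizable space.
Put $X^\circ:=X\setminus\iota^{-1}(\iota(Y))$ and assume $Y\subset\overline{X^\circ}$.
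Let $P_1,P_2,\ldots$ be subsets of $X^\circ$ whose closures meet $Y$.

Then there are points $p_j\in P_j$ and clopen sets $C_j\subset Q$ with $\iota(p_j)\in C_j$ for which the following holds.
For every $t\in\{0,1\}^\N$, there are a minimal Cantor $\Gamma$-system $X_t$,
a factor map $\pi_t\colon X_t\to X$, and a clopen set $U_t\subset X_t$ with these properties.
\begin{enumerate}[\upshape (1)]
\item The map $\pi_t$ is almost one-to-one and neutral.
\item If $t_j=1$, then $p_j\in\pi_t(U_t)$. If $t_j=0$, then $\iota(\pi_t(U_t))\cap C_j=\emptyset$.
\item For $y\in Y$, the fibre $\pi_t^{-1}(y)$ meets both $U_t$ and its complement.
\end{enumerate}
\end{Thm}
\begin{proof}
Fix a metric $d$ on $X$ and finite sets $F_1\subset F_2\subset\cdots$ with union $\Gamma$.

\smallskip\noindent
\emph{Step 1. A sequence of towers.}
Put $B_0:=X$.
For $j\geq1$, we choose $p_j$, $C_j$, a clopen set $B_j$ with $Y\subset B_j\subset B_{j-1}$,
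and a partial translation $\tau_j\colon B_j\to B_{j-1}\setminus B_j$.
For $v\in\{0,1\}^j$, let
\[\tau_v:=\tau_1^{v_1}\circ\cdots\circ\tau_j^{v_j}\colon B_j\to X,\]
where a zeroth power is the identity.
The $2^j$ sets $\tau_v(B_j)$ are mutually disjoint.
Denote their union by $O_j$, with $O_0=X$.
The arrows of the maps $\tau_{v'}\tau_v^{-1}$, $v,v'\in\{0,1\}^j$,
form a compact open groupoid $R_j$ with unit space $O_j$.
We require the following conditions.
\begin{enumerate}[\upshape (a)]
\item We have $p_j\in P_j\cap B_{j-1}$, $\iota(p_j)\in C_j$, and $\tau_j(B_j)\subset X^\circ$.
The set $C_j$ is disjoint from $\iota(B_j)$, from $C_i$ for $i<j$, and from $\iota(\tau_i(B_i))$ for $i\leq j$.
\item $d(\tau_v(b),\tau_v(\tau_j(b)))<1/j$ for all $v\in\{0,1\}^{j-1}$ and $b\in B_j$.
\item Every arrow $(g,x)$ with $g\in F_j$ and $x,gx\in O_j$ belongs to $R_j$.
\item The set $O_j$ contains no ball of radius $1/j$, and $\mu(O_j)<1/j$ for every invariant probability measure $\mu$.
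\end{enumerate}

Suppose that the choices have been made for all $i<j$.
The compact set $L:=\bigcup_{i<j}(C_i\cup\iota(\tau_i(B_i)))$ is disjoint from $\iota(Y)$.
So $B_{j-1}\setminus\iota^{-1}(L)$ is a neighborhood of $Y$, and it contains a point $p_j\in P_j$.
Take a clopen neighborhood $C_j$ of $\iota(p_j)$ disjoint from $L\cup\iota(Y)$.

Each $y\in Y$ has an open neighborhood $V_y\subset B_{j-1}\setminus\iota^{-1}(C_j)$
whose images under the maps $\tau_v$, $v\in\{0,1\}^{j-1}$, have diameter less than $1/j$.
By minimality, some element of $\Gamma$ moves $y$ into the nonempty open set $V_y\cap X^\circ$.
By compactness, we get a clopen neighborhood $B_j$ of $Y$ and a locally constant map $\kappa\colon B_j\to\Gamma$
such that, for $b\in B_j$, the point $\tau_j(b):=\kappa(b)b$ is in $X^\circ$ and lies with $b$ in a common $V_y$.
The map $\tau_j$ is locally injective, and it is injective on $Y$ because $Y$ is wandering.
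Also $\tau_j(Y)\cap Y=\emptyset$.
After shrinking $B_j$, the map $\tau_j$ is therefore injective with range in $B_{j-1}\setminus B_j$.
Conditions (a) and (b) hold, and they persist if $B_j$ is shrunk further.

As $B_j$ decreases to $Y$, the set $O_j$ decreases to $\bigcup_v\tau_v(Y)$.
This closed set is nowhere dense and is null for all invariant probability measures.
By compactness of $X$ and of the set of these measures, (d) holds for small $B_j$.
The arrows violating (c) form a compact set which decreases with $B_j$.
An arrow lying in all of these sets would go from some $\tau_v(y)$ to some $\tau_{v'}(y')$, with $y,y'\in Y$.
The only arrows between points of $Y$ are the units, so this arrow would be an arrow of $\tau_{v'}\tau_v^{-1}$.
That is impossible, and hence (c) holds for small $B_j$.
This completes the induction.

Put $W:=\bigcap_jO_j$.
It contains $Y$.
By (d), it is nowhere dense and is null for all invariant probability measures.
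Define a cocycle $\varepsilon\colon R_j\to\{\pm1\}$ by giving the arrows of $\tau_{v'}\tau_v^{-1}$ the sign $(-1)^{|v|+|v'|}$.
The sets $O_i$, $i\geq j$, are $R_j$-invariant, and hence so is $W$.
An arrow of $R_j$ starting in $O_{j+1}$ belongs to $R_{j+1}$ and has the same sign there.
By (c), the groupoid of \emph{all} arrows between points of $W$ is the increasing union of the groupoids $R_j|_W$.
So $\varepsilon$ is a well-defined cocycle on it.

\smallskip\noindent
\emph{Step 2. The extension.}
Fix $t$.
Put $A_j:=B_{j-1}\setminus(B_j\cup\tau_j(B_j))$ and $N_j:=B_{j-1}\cap\iota^{-1}(C_j)$.
By (a), we have $p_j\in N_j\subset A_j$.
The clopen sets $\tau_v(A_j)$, for $j\geq1$ and $v\in\{0,1\}^{j-1}$, partition $X\setminus W$.
Define a locally constant function $u\colon X\setminus W\to\{\pm1\}$ by
\[u(\tau_v(a)):=(-1)^{|v|+t_j\chi_{N_j}(a)}\qquad(a\in A_j,\ v\in\{0,1\}^{j-1}).\]
An arrow of $R_j$ changes only the first $j$ letters of the word which locates a point in a later tower.
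Therefore
\begin{equation}\label{eq:u}
u(gx)=\varepsilon(g,x)u(x)\qquad\text{for }(g,x)\in R_j,\ x\notin W.
\end{equation}

Let $\Gamma$ act on $X\times[-1,1]^\Gamma$ by $g(x,\omega):=(gx,\omega(\,\cdot\,g))$.
Let $I_j$ be the set of pairs $(x,\omega)$ such that, for all $g,g'\in\Gamma$,
\begin{align*}
\omega(g)&=u(gx)&&\text{if }gx\notin O_j,\\
\omega(g'g)&=\varepsilon(g',gx)\,\omega(g)&&\text{if }(g',gx)\in R_j.
\end{align*}
This is a closed invariant set, and $I_{j+1}\subset I_j$ by \eqref{eq:u}.
Put
\[I:=\bigcap_jI_j,\qquad X_t:=I\cap(X\times\{\pm1\}^\Gamma),\]
\[U_t:=\{(x,\omega)\in X_t:\omega(e)=-1\},\]
and let $\pi_t\colon X_t\to X$ be the first projection.

We describe the fibres of $I$ over $X$.
Over a point $x\notin\Gamma W$ there is exactly one point, given by $\omega(g)=u(gx)$.
Over $w\in W$ there is exactly one point for each $r\in[-1,1]$, namely
\begin{equation}\label{eq:fib}
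\omega(g)=\begin{cases}\varepsilon(g,w)\,r&\text{if }gw\in W,\\ u(gw)&\text{if }gw\notin W.\end{cases}
\end{equation}
Indeed, the defining conditions force this formula with $r=\omega(e)$.
Conversely, the formula satisfies them by \eqref{eq:u}, the cocycle identity, and the $R_j$-invariance of $W$.
So $\pi_t$ is one-to-one over the dense set $X\setminus\Gamma W$ and two-to-one over $\Gamma W$.
This proves (3).
Since $\Gamma W$ is null, it also proves that $(\pi_t)_*$ is a bijection on invariant probability measures.

\smallskip\noindent
\emph{Step 3. Minimality.}
A nonempty closed invariant subset of $X_t$ projects onto $X$.
So it contains all points over $X\setminus\Gamma W$, and it suffices to show that these are dense.
Let $w\in W$ and $j\geq1$.
Then $w\in\tau_v(B_j)$ for some $v\in\{0,1\}^j$.
Choose $b\in B_j\setminus\Gamma W$ with $d(\tau_v(b),w)<1/j$,
and let $v'$ be obtained from $v$ by changing the last letter.
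By (b), the points $\tau_v(b)$ and $\tau_{v'}(b)$ are both within $2/j$ of $w$.
By \eqref{eq:u}, $u$ takes opposite values at them.
Letting $j\to\infty$, we see that both points of $\pi_t^{-1}(w)$ are limits of points over $X\setminus\Gamma W$.
Thus $X_t$ is minimal.
Being infinite, metrizable, and totally disconnected, it is a Cantor set.

\smallskip\noindent
\emph{Step 4. $K$-theory.}
All the actions below are amenable.
Hence their crossed products respect inductive limits and exact sequences.

The fibres of $I_j\to X$ are convex.
This map has a continuous equivariant section:
put $\omega(g):=u(gx)$ if $gx\notin O_j$, and $\omega(g):=0$ otherwise.
The linear homotopy in the fibres is an equivariant deformation retraction of $I_j$ onto the image of the section.
So $C(X)\rtimes\Gamma\to C(I_j)\rtimes\Gamma$ is a homotopy equivalence.
Passing to the limit, we find that $C(X)\rtimes\Gamma\to C(I)\rtimes\Gamma$ is an isomorphism on $K$-theory.
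In view of the exact sequence
\[0\to C_0(I\setminus X_t)\rtimes\Gamma\to C(I)\rtimes\Gamma\to C(X_t)\rtimes\Gamma\to0,\]
it remains to show that the ideal has trivial $K$-theory.

The open set $\Omega:=\{(x,\omega)\in I:|\omega(e)|<1\}$ meets every orbit in $I\setminus X_t$.
So the ideal is Morita equivalent to the \Cs -algebra $J$ of the reduction of the transformation groupoid to $\Omega$.
By \eqref{eq:fib}, the map $(x,\omega)\mapsto(x,\omega(e))$ is a homeomorphism of $\Omega$ onto $W\times(-1,1)$.
An arrow $(g,w)$ between points of $W$ acts there by $(w,r)\mapsto(gw,\varepsilon(g,w)r)$.
The reduction is thus an increasing union of open subgroupoids, given by the groupoids $R_j|_W$.
Accordingly,
\[J=\varinjlim J_j,\qquad J_j\cong\mathbb{M}_{2^j}\bigl(C_0(W_j\times(-1,1))\bigr),\qquad W_j:=W\cap B_j.\]
We have $K_0(J_j)=0$ and $K_1(J_j)=C(W_j,\Z)$.

For $i<j$, the set $W_i$ is the disjoint union of the sets $\tau_v(W_j)$,
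where $v\in\{0,1\}^j$ runs over the words beginning with $i$ zeros.
The reflection of $(-1,1)$ acts on $K_1(C_0(-1,1))$ by $-1$.
Hence the connecting map $K_1(J_i)\to K_1(J_j)$ is
\[f\longmapsto\sum_v(-1)^{|v|}f\circ\tau_v,\]
with the sum over the same words.
Fix $f\in C(W_i,\Z)$.
For large $j$, it takes equal values at any two points of $W_i$ at distance less than $1/j$.
By (b), the terms whose words differ only in the last letter then cancel.
So $K_1(J)=0$, and (1) is proved.

\smallskip\noindent
\emph{Step 5. Reading the sequence.}
If $t_j=1$, then $u(p_j)=-1$, so $p_j\in\pi_t(U_t)$.
Suppose that $t_j=0$ and $\iota(x)\in C_j$.
By (a), $x$ lies neither in $B_j$ nor in $\tau_i(B_i)$ for any $i\leq j$.
So $x\in A_i$ for some $i\leq j$.
If $i<j$, then $x\notin N_i$, because $C_i\cap C_j=\emptyset$.
Whether $i<j$ or $i=j$, we get $u(x)=1$.
Hence $x\notin\pi_t(U_t)$, which proves (2).
\end{proof}

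\section{Non-equivalent systems with the same crossed product}\label{sec:main}
In this section we prove Theorem \ref{Thmint:main}.
We prepare one lemma for non-amenable groups and two statements for one-ended groups.

In the non-amenable case, we use uncountably many disjoint closed sets which carry infinite paths.
A countable set cannot meet all of them.
\begin{Lem}\label{Lem:T}
Let $\Gamma\acts X$ be as in Theorem $\ref{Thm:known}$, with $\Gamma$ non-amenable.
Let $E$ be a nonempty proper clopen subset of $X$.
Then there are a map $T(x)=\kappa(x)x$ with $\kappa\colon X\to\Gamma$ locally constant,
a compact set $M$ with $T(M)\subset M$,
a continuous function $q\colon M\to(0,1)$ with $q\circ T=q$,
and a wandering Cantor set $Y\subset M$ with the following properties.
Put $\iota(x):=(\chi_E(T^kx))_{k\geq0}$.
\begin{enumerate}[\upshape (1)]
\item The function $q$ is injective on $Y$.
\item Each $y\in Y$ is in the closure of $\{T^ky:k\geq1\}$.
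\item We have $\iota(T^ky)\notin\iota(Y)$ for all $y\in Y$ and $k\geq1$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Theorem \ref{Thm:known}, there are partial translations $\sigma_0\colon X\to X\setminus E$ and $\sigma_1\colon X\to E$.
Let $T$ be $\sigma_i^{-1}$ on $\sigma_i(X)$ for $i=0,1$, and the identity elsewhere.
For $x\in\sigma_{v_0}\cdots\sigma_{v_k}(X)$, the sequence $\iota(x)$ begins with $v_0\cdots v_k$.
So $\iota$ maps $X$ onto the space of all binary sequences.
Fix a Cantor set $\Theta\subset(0,1)$ of irrational numbers.
Put $M:=\iota^{-1}(\bigcup_{a\in\Theta}\mathcal{S}_a)$, and let $q(x)$ be the frequency of ones in $\iota(x)$.
Then $q(M)=\Theta$, and no point of $M$ is eventually $T$-periodic.

Let $G$ be the set of $T$-recurrent points of $M$ with trivial stabilizer in $\Gamma$.
It is a $G_\delta$ set.
We claim that $q(G)=\Theta$.
Each fibre of $q$ over $\Theta$ contains a $T$-minimal set $M_0$, all of whose points are recurrent.
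This proves the claim if the action is free.
Now let $\Gamma=\F_n$.
The stabilizers are amenable, hence cyclic.
An element $g\neq e$ fixes only finitely many points of $\F_n/H$ when $H$ is infinite cyclic.
Indeed, if $g$ fixes $fH$, then $f$ carries the axis of $H$ in the Cayley tree to the axis of $g$,
and $H$ has finite index in the stabilizer of its axis.
So $g$ fixes only finitely many points of each orbit.
A $T$-orbit in $M_0$ meets every nonempty open subset of $M_0$ in infinitely many points.
Hence the fixed points of $g$ are nowhere dense in $M_0$.
By the Baire category theorem, $M_0$ meets $G$, and the claim follows.

Remove from $G$ all relatively open sets whose $q$-images are countable.
We obtain a nonempty Polish space in which every nonempty open set has uncountable $q$-image.
On this space, the relation $q(x)=q(x')$ and the relations $x'=gx$, $g\in\Gamma$, are closed and nowhere dense.
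Mycielski's theorem \cite[Theorem 19.1]{Kec} gives a Cantor subset $Y$ in which no two distinct points are related.
Then $Y$ is wandering and satisfies (1) and (2).
If $\iota(T^ky)=\iota(y')$ with $y,y'\in Y$ and $k\geq1$, then $q(y)=q(y')$.
So $y=y'$ and $\iota(y)$ is periodic, which is impossible.
This proves (3).
\end{proof}

In the one-ended case, we can go around all the singular points.
Let $\Gamma$ have a finite symmetric generating set $S$, and let $\Gamma\acts X$ be a free minimal Cantor system.
A path is a finite sequence $(x_i)$ in $X$ with $x_{i+1}\in Sx_i$.
Call a nonempty clopen set $V$ \emph{good} if any two points of $V$ in the same orbit are joined by a path in $V$.
\begin{Lem}\label{Lem:one}
If $\Gamma$ is one-ended, then every countable closed set $D\subset X$ is disjoint from some good set.
\end{Lem}
\begin{proof}
We first show that, for a good set $V$ and a point $z\in V$, there is a good set $V'\subset V\setminus\{z\}$.

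For each $g\in\Gamma$, freeness and compactness give a bound on the length of a shortest path in $V$ from $x$ to $gx$,
uniformly for $x\in V\cap g^{-1}V$.
By minimality, finitely many translates of $V$ cover $X$.
So the graph $\mathcal{G}$ induced on $V\cap\Gamma z$ is quasi-isometric to the Cayley graph of $\Gamma$.
In particular, it is one-ended.
Write the union of $\{z\}$ and the finite components of $\mathcal{G}\setminus\{z\}$ as $\Phi z$, with $\Phi\subset\Gamma$ finite.
The graph $\mathcal{G}\setminus\Phi z$ is infinite and connected.
Take a finite set $\Psi\supset\Phi\cup S\Phi$ such that any two neighbors of $\Phi z$ in $\mathcal{G}\setminus\Phi z$
are joined by a path in $V\cap(\Psi\setminus\Phi)z$.
Take a clopen neighborhood $N$ of $z$ such that the sets $gN$, $g\in\Psi$, are mutually disjoint,
and each of them is contained in $V$ or disjoint from $V$.

Put $V':=V\setminus\Phi N$.
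It contains the neighbors of $\Phi z$ in $\mathcal{G}\setminus\Phi z$, so it is nonempty.
Consider a path in $V$ between two points of $V'$.
By the choice of $N$, each maximal subpath in $\Phi N$ lies in $\Phi z'$ for a single $z'\in N$.
The points just before and after it are $gz'$ and $g'z'$,
where $gz$ and $g'z$ are neighbors of $\Phi z$ in $\mathcal{G}\setminus\Phi z$.
Copying a path from $gz$ to $g'z$ in $V\cap(\Psi\setminus\Phi)z$, we get a path from $gz'$ to $g'z'$ in $V'$.
Hence $V'$ is good.

The set $X$ is good.
Suppose that every good set meets $D$.
For a good set $V$, consider the largest Cantor--Bendixson rank of a point of the countable compact set $D\cap V$,
and the finite number of points of that rank.
Choose $V$ for which this pair is lexicographically least.
Applying the first part to a point of largest rank makes the pair smaller, a contradiction.
\end{proof}
\begin{Prop}\label{Prop:one}
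Let $\Gamma$ be a finitely generated one-ended group and $\Lambda\acts Z$ a Cantor system.
Up to conjugacy, only countably many free minimal Cantor $\Gamma$-systems are tamely orbit equivalent to $\Lambda\acts Z$.
\end{Prop}
\begin{proof}
Let $h\colon X\to Z$ be a tame orbit equivalence from such a system.
Take a good set $V$ disjoint from $\bigcup_{s\in S}\Sing_h(s)$.
By \eqref{eq:sing} and freeness, $x$ is regular for $g$ whenever $x,gx\in V$.
By minimality, there are a finite set $\Phi\subset\Gamma$ and a locally constant map $f\colon X\to\Phi$
with $f(x)x\in V$ for all $x$.
The map
\[x\longmapsto\bigl(h(f(x)x),f(x)\bigr)\]
is a homeomorphism of $X$ onto a clopen subset of $Z\times\Phi$.
For $s\in S$, the locally constant element $f(sx)sf(x)^{-1}$ carries $f(x)x\in V$ to $f(sx)sx\in V$.
Hence, in the new coordinates, $s$ has the form $(z,\varphi)\mapsto(\lambda z,\varphi')$
on each member of a finite clopen partition, with $\lambda\in\Lambda$ and $\varphi'\in\Phi$ constant.
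There are only countably many choices for $\Phi$, the clopen subset, and these maps.
\end{proof}

We can now prove the main theorem.
By Lemma \ref{Lem:SOE}, the following statement implies Theorem \ref{Thmint:main}.
\begin{Thm}\label{Thm:main}
Let $\Gamma$ be non-amenable, or finitely generated and not virtually cyclic.
Let $\Gamma\acts X$ be an amenable minimal Cantor system, and assume that it is free or that $\Gamma=\F_n$.
Then $X$ has continuum many neutral almost one-to-one minimal Cantor extensions,
no two of which are tamely orbit equivalent.
Their crossed products are isomorphic to $C(X)\rtimes\Gamma$.
\end{Thm}
\begin{proof}
The last assertion follows from Corollary \ref{Cor:iso}, since amenability and freeness pass to extensions.
For the first, it suffices to construct a family of such extensions, indexed by $\{0,1\}^\N$,
in which only countably many indices give systems tamely orbit equivalent to any fixed Cantor system $\Lambda\acts Z$.
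An infinite finitely generated amenable group has one or two ends, and in the latter case it is virtually cyclic.
So there are two cases.

\smallskip\noindent
\emph{Case 1: $\Gamma$ is non-amenable.}
Take $E$, $T$, $\kappa$, $M$, $q$, $Y$, and $\iota$ as in Lemma \ref{Lem:T}.
Let $(y_i)_{i\in\N}$ be dense in $Y$.
We apply Theorem \ref{Thm:ext}, with the index set $\N$ identified with $\N\times\N$, to the sets
\[P_{(i,m)}:=\{T^ky_i:k\geq1\}.\]
Its hypotheses follow from Lemma \ref{Lem:T} (2) and (3).
For $r\in\{0,1\}^\N$, consider the extension $X_t$ with $t_{(i,m)}:=r_m$.

A \emph{datum} on $Z$ consists of three clopen sets $V',E',U'\subset Z$
and a locally constant map $\kappa'\colon V'\to\Lambda$.
There are countably many data.
Writing $T'z:=\kappa'(z)z$ for $z\in V'$, we associate with each datum the set
\[\Sigma:=\bigl\{(\chi_{E'}(T'^kz))_{k\geq0}:z\in U',\ T'^kz\in V'\text{ for all }k\geq0\bigr\}.\]

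Suppose that $h\colon X_t\to Z$ is a tame orbit equivalence.
The set
\[D:=\pi_t\Bigl(\bigcup_{g\in\kappa(X)}\Sing_h(g)\Bigr)\]
is countable and compact.
So $q(D\cap M)$ cannot contain the dense subset $\{q(y_i):i\in\N\}$ of the Cantor set $q(Y)$.
Choose $i$ with $q(y_i)\notin q(D\cap M)$.
Then choose a clopen set $V\subset X\setminus D$ containing the compact set $q^{-1}(q(y_i))$.

The map $T$ lifts to the map $\widetilde{T}\xi:=\kappa(\pi_t(\xi))\xi$ on $X_t$.
Put
\[V':=h(\pi_t^{-1}(V)),\qquad E':=h(\pi_t^{-1}(E)),\qquad U':=h(U_t).\]
Since $V\cap D=\emptyset$, the map $h\widetilde{T}h^{-1}$ is given on $V'$ by a locally constant map $\kappa'\colon V'\to\Lambda$.
For this datum,
\[\Sigma=\{\iota(x):x\in\pi_t(U_t),\ T^kx\in V\text{ for all }k\geq0\}.\]
For every $m$, the forward $T$-orbit of $p_{(i,m)}$ lies in $q^{-1}(q(y_i))\subset V$.
Theorem \ref{Thm:ext} (2) therefore gives
\[r_m=1\iff\Sigma\cap C_{(i,m)}\neq\emptyset.\]
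So $r$ is determined by $i$ and a datum on $Z$, which leaves only countably many possibilities.

\smallskip\noindent
\emph{Case 2: $\Gamma$ is finitely generated and one-ended.}
Here the action is free, so every singleton is wandering.
For a clopen subset $E$ of a $\Gamma$-system, put $\iota_E(x):=(\chi_E(gx))_{g\in\Gamma}$.

We first arrange that $\iota_E(X)$ is infinite for some $E$.
Apply Theorem \ref{Thm:ext} with $Y$ a singleton, $\iota={\rm id}_X$, $P_j=X\setminus Y$, and any $t$.
The set $U_t$ separates two points of one fibre of $\pi_t$.
These points are proximal, because $\pi_t$ is almost one-to-one and $X$ is minimal.
Thus the subshift $\iota_{U_t}(X_t)$ has two distinct proximal points, and so it is infinite.
Composites of neutral almost one-to-one factor maps of minimal systems are again of this kind.
So we may replace $X$ by $X_t$ and take $E=U_t$.

The fibres of $\iota_E$ are nowhere dense.
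Otherwise finitely many translates of one fibre would cover $X$, and $\iota_E(X)$ would be finite.
We may therefore apply Theorem \ref{Thm:ext} again, with $Y$ a singleton, $\iota=\iota_E$, and $P_j=X^\circ$.
By its property (2), the sequence $t$ is determined by the set
\[\iota_E(\pi_t(U_t))=\iota_{\pi_t^{-1}(E)}(U_t)\subset\{0,1\}^\Gamma.\]
A Cantor $\Gamma$-system gives rise to only countably many sets $\iota_{E'}(U')$ with $E'$ and $U'$ clopen.
So each conjugacy class contains $X_t$ for only countably many $t$.
Proposition \ref{Prop:one} completes the proof.
\end{proof}

\begin{Cor}\label{Cor:Z}
For a nontrivial finitely generated torsion free exact group $\Gamma$, the following are equivalent.
\begin{enumerate}[\upshape (1)]
\item Two free amenable minimal Cantor $\Gamma$-systems are strongly orbit equivalent
exactly when their crossed products are isomorphic.
\item The group $\Gamma$ is isomorphic to $\Z$.
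\end{enumerate}
\end{Cor}
\begin{proof}
For $\Z$, statement (1) follows from \cite[Theorem 2.1]{GPS} and Lemma \ref{Lem:SOE}.
Any other such $\Gamma$ is not virtually cyclic.
It has a free amenable minimal Cantor system,
by \cite{HM} if it is amenable and by \cite[Theorem 6.11]{RS} otherwise.
So (1) fails by Theorem \ref{Thm:main}.
\end{proof}
\begin{Rem}
The systems in Theorem \ref{Thm:main} are in particular mutually not continuously orbit equivalent.
By Matui's theorem \cite[Theorem 3.10]{Mat}, their topological full groups are mutually non-isomorphic,
and so are the commutator subgroups of these groups.
We make no claim about virtually cyclic groups other than $\Z$,
or about amenable groups which are not finitely generated.
\end{Rem}

\section{Rigidity of diagonal actions of boundary actions and profinite actions}\label{sec:rig}
A profinite Cantor system of $\F_n$ is an action on $K=\varprojlim\F_n/\Gamma_l$,
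where $(\Gamma_l)_l$ is a strictly decreasing sequence of finite index subgroups.
It is minimal, preserves a metric, and permutes the cells of arbitrarily fine finite clopen partitions.
Its diagonal action with $\beta_n\colon\F_n\acts\partial\F_n$ is amenable and minimal.
The crossed product of this diagonal action is a Kirchberg algebra in the UCT class with $K_1\cong\Z^{\oplus\infty}$
\cite[Theorem 4.15 and Proposition 4.18]{Suz}.

We first record a formula for $K_0$, of the kind asked for in \cite[Problem 4.19]{Suz}.
The exact sequence is a form of the Gysin sequence of Emerson and Meyer \cite{EM}.
We include a short proof.
\begin{Lem}\label{Lem:K}
Let $\F_n\acts K$ be a minimal Cantor system.
Put $\mathcal{M}:=C(K,\Z)$, and let $S$ be the canonical basis of $\F_n$.
Then the coinvariants of the diagonal action on $\partial\F_n\times K$,
which form the $K_0$-group of its crossed product, are given by
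\[K_0\cong(\mathcal{M}^S\oplus\mathcal{M}_{\F_n})\big/\bigl\{\bigl((sf-f)_{s\in S},(1-n)[f]\bigr):f\in\mathcal{M}\bigr\}.\]
In particular, there is an exact sequence, whose first map preserves the unit,
\[0\to\mathcal{M}_{\F_n}/\Z(n-1)[1]\to K_0\to H^1(\F_n,\mathcal{M})\to0.\]
\end{Lem}
\begin{proof}
The identification of $K_0$ with the coinvariants follows from the Pimsner--Voiculescu sequence \cite{PV}.
For an oriented edge $\ell$ of the Cayley tree,
let $\chi_\ell$ be the characteristic function of the set of ends toward which $\ell$ points.
These functions and $1$ generate $C(\partial\F_n,\Z)$.
They satisfy $\chi_\ell+\chi_{\bar\ell}=1$, and $\sum_\ell\chi_\ell=1$ for the edges leaving any one vertex.
These relations are defining.
Indeed, those belonging to a ball reduce the generators touching it to the edges leaving the ball,
whose functions are linearly independent.

Hence, as an $\F_n$-module, $C(\partial\F_n,\Z)$ is generated by the invariant element $1$
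and the functions $\chi_s$ of the edges from $e$ to $s\in S$, subject to
\[\sum_{s\in S}(s^{-1}\chi_s-\chi_s)=(n-1)\cdot1.\]
Tensoring with $\mathcal{M}$ and taking coinvariants gives the formula.
The exact sequence follows, since every invariant element of $\mathcal{M}$ is constant.
\end{proof}
For a profinite system, $\mathcal{M}_{\F_n}$ is the subgroup $\bigcup_l[\F_n:\Gamma_l]^{-1}\Z$ of $\Q$, with $[1]=1$.
So the unit has order $n-1$ in $K_0$.
By Shapiro's lemma,
\begin{equation}\label{eq:H1}
H^1(\F_n,\mathcal{M})\cong\varinjlim\Hom(\Gamma_l,\Z),
\end{equation}
where the connecting maps are the restrictions.

\begin{Def}
Profinite Cantor systems $\F_n\acts K$ and $\F_m\acts K'$ are \emph{virtually conjugate} if the following holds.
There are cells $K_0\subset K$ and $K_0'\subset K'$ of invariant finite clopen partitions,
with stabilizers $\Lambda$ and $\Lambda'$,
an isomorphism $\theta\colon\Lambda\to\Lambda'$,
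and a $\theta$-equivariant homeomorphism $K_0\to K_0'$.
\end{Def}
\begin{Thm}\label{Thm:rig}
Let $\alpha\colon\F_n\acts K$ and $\alpha'\colon\F_m\acts K'$ be free profinite Cantor systems.
For $\beta_n\times\alpha$ and $\beta_m\times\alpha'$, the following are equivalent.
\begin{enumerate}[\upshape (1)]
\item They are strongly orbit equivalent.
\item They are continuously orbit equivalent.
\item Their topological full groups are isomorphic.
\item We have $n=m$, and $\alpha$ is virtually conjugate to $\alpha'$.
\end{enumerate}
\end{Thm}
\begin{proof}
The implication (2) $\Rightarrow$ (1) is trivial, and (2) $\Leftrightarrow$ (3) is \cite[Theorem 3.10]{Mat}.
Assume (4).
By Schreier's formula, $\Lambda$ and $\Lambda'$ have the same index $d$.
The transformation groupoid of $\beta_n\times\alpha$ is the product of that of $\Lambda\acts\partial\Lambda\times K_0$
and the full equivalence relation on $d$ points.
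The same holds for $\alpha'$.
The actions of $\Lambda$ and $\Lambda'$ are conjugate via $\theta$, so (2) follows.

Now assume (1).
Lemma \ref{Lem:SOE} and the order of the unit give $n=m$.
They also give a tame orbit equivalence
\[h=(h_1,h_2)\colon\partial\F_n\times K\to\partial\F_n\times K'.\]
By freeness, $h$ has a unique orbit cocycle $c$, and $c(g,\cdot)$ is locally constant off $\Sing_h(g)$.

\smallskip\noindent
\emph{Step 1. A periodic path avoiding the singular points.}
Fix distinct canonical generators $s_0,s_1$.
Regard binary sequences as infinite words in $s_0$ and $s_1$, hence as points of $\partial\F_n$.
The projection $D$ of $\Sing_h(s_0)\cup\Sing_h(s_1)$ to $\partial\F_n$ is countable and closed.
So it is disjoint from some $\mathcal{S}_a$ of Section \ref{ss:bal}.
Choose $L$ such that no point of $D$ begins with a block of length $L$ occurring in $\mathcal{S}_a$.
Take $\omega\in\mathcal{S}_a$ and two positions $i<j$ at which the same block of length $L$ starts.
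Put $w:=\omega_i\cdots\omega_{j-1}\in\F_n$.
Every block of length $L$ in $w^\infty$ occurs in $\omega$, so no shift of $w^\infty$ lies in $D$.

By \eqref{eq:sing}, every point of $\{w^\infty\}\times K$ is regular for $w$.
Let $V$ be the set of infinite reduced words beginning with a sufficiently high power of $w$.
Then $wV\subset V$, and by compactness of $K$,
\[c(w,(\xi,k))=c(w,(w^\infty,k))\qquad(\xi\in V,\ k\in K).\]

\smallskip\noindent
\emph{Step 2. A map between the profinite spaces.}
By the cocycle identity, the last equation also holds for all positive powers of $w$.
Let $d'$ be an invariant metric on $K'$.
For $\xi\in V$ and $k\in K$, we get
\[d'\bigl(h_2(\xi,k),h_2(w^\infty,k)\bigr)=d'\bigl(h_2(w^j\xi,w^jk),h_2(w^\infty,w^jk)\bigr).\]
The right hand side tends to zero as $j\to\infty$, by uniform continuity of $h_2$.
So $h_2(\xi,k)=\varphi(k)$ on $V\times K$, for a continuous map $\varphi\colon K\to K'$.
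Consequently,
\begin{equation}\label{eq:phi}
\varphi(gk)=c(g,(\xi,k))\,\varphi(k)\qquad\text{whenever }\xi,g\xi\in V.
\end{equation}

The elements $g$ with $gV\cap V\neq\emptyset$ generate $\F_n$.
To see this, let $H$ be the subgroup they generate.
The translates of $HV$ by the distinct cosets of $H$ form an open partition of $\partial\F_n$, so $H$ has finite index.
Then $H$ acts minimally on $\partial\F_n$, so $HV=\partial\F_n$ and $H=\F_n$.

For each such $g$, we can choose $\xi\in V\cap g^{-1}V$ outside the countable projection of $\Sing_h(g)$.
Then $c(g,(\xi,\cdot))$ is locally constant.
It follows that there is a continuous cocycle $c'\colon\F_n\times K\to\F_n$ with $\varphi(gk)=c'(g,k)\varphi(k)$.
By \eqref{eq:phi} and freeness of $\alpha'$, we have $c(g,(\xi,k))=c'(g,k)$ whenever $\xi,g\xi\in V$.

Take an invariant finite clopen partition of $K$ on whose cells $c'(s,\cdot)$ is constant,
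for every canonical generator $s$.
Then the same is true for every element of $\F_n$.
Let $K_0$ be a cell and $\Lambda$ its stabilizer.
On $\Lambda\times K_0$, the cocycle $c'$ is given by a homomorphism $\theta\colon\Lambda\to\F_n$.
The map $\varphi|_{K_0}$ is $\theta$-equivariant, and
\begin{equation}\label{eq:theta}
x,gx\in V\times K_0\quad\Longrightarrow\quad g\in\Lambda\ \text{ and }\ h(gx)=\theta(g)h(x).
\end{equation}

\smallskip\noindent
\emph{Step 3. The homomorphism $\theta$.}
Suppose that $e\neq g\in\ker\theta$.
Since $\Lambda$ acts minimally on $\partial\F_n$, we may conjugate $g$ in $\Lambda$ so that it fixes some $\xi\in V$.
For $k\in K_0$, \eqref{eq:theta} gives $h(\xi,gk)=h(\xi,k)$.
This contradicts freeness of $\alpha$.
So $\theta$ is injective.

Put $\Lambda':=\theta(\Lambda)$ and $O:=h(V\times K_0)$.
As $h^{-1}$ preserves orbits and the target action is free, \eqref{eq:theta} shows that
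\begin{equation}\label{eq:ret}
g'O\cap O\neq\emptyset\quad\Longrightarrow\quad g'\in\Lambda'.
\end{equation}
Finitely many translates $f_1O,\ldots,f_lO$ cover $\partial\F_n\times K'$.
Every $g'O$ meets one of them, so $\F_n=\bigcup_if_i\Lambda'$.
Thus $\Lambda'$ has finite index.

\smallskip\noindent
\emph{Step 4. The conjugacy.}
Let $g$ be a positive power of $w$ lying in $\Lambda$.
Let $\eta_+$ and $\eta_-$ be the attracting and repelling fixed points of $\theta(g)$.
Fix $k\in K_0$.
The map $h_1(\cdot,k)$ is injective on $V$, so $h_1(\xi,k)\neq\eta_-$ for some $\xi\in V$.
Since $\alpha$ is isometric, there is a sequence $j_i\to\infty$ with $g^{j_i}k\to k$.
By \eqref{eq:theta},
\[h_1(w^\infty,k)=\lim_ih_1(g^{j_i}\xi,g^{j_i}k)=\lim_i\theta(g)^{j_i}h_1(\xi,k)=\eta_+.\]
So $h(w^\infty,k)=(\eta_+,\varphi(k))$ for all $k\in K_0$, and $\varphi$ is injective on $K_0$.

The set $K_0':=\varphi(K_0)$ is the projection of $O$, so it is clopen.
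The action $\Lambda'\acts\partial\F_n\times K_0'$ is conjugate to the minimal action $\Lambda\acts\partial\F_n\times K_0$,
via the boundary map of $\theta$ and $\varphi$.
Therefore $\Lambda'O=\partial\F_n\times K_0'$.
By \eqref{eq:ret}, $g'K_0'$ meets $K_0'$ only if $g'\in\Lambda'$.
So the translates of $K_0'$ form an invariant finite clopen partition of $K'$, and $K_0'$ has stabilizer $\Lambda'$.
This proves (4).
\end{proof}

The profinite actions classified in \cite[Theorem 5.10]{Suz} factor through abelian groups.
For them, the isomorphism of the crossed products is equivalent to conditions (1)--(3).
We finish by showing that this fails for the free actions $\alpha_\lambda$ of the introduction.
\begin{Cor}\label{Cor:SL}
For a transcendental $\lambda\in\Z_p^\times$, the action $\alpha_\lambda$ is a free profinite Cantor system.
The crossed product of $\beta_2\times\alpha_\lambda$ is the unital Kirchberg algebra in the UCT class with
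\[(K_0,[1]_0,K_1)\cong\Bigl(\Z^{\oplus\infty}\oplus\bigl((p^2-1)^{-1}\Z[1/p]\bigr)/\Z,\ 0,\ \Z^{\oplus\infty}\Bigr).\]
If $\lambda$ and $\mu$ are algebraically independent over $\Q$,
then $\beta_2\times\alpha_\lambda$ and $\beta_2\times\alpha_\mu$ are not strongly orbit equivalent.
\end{Cor}
\begin{proof}
Let $\rho_\lambda\colon\F_2\to\SL_2(\Z_p)$ be the homomorphism defining $\alpha_\lambda$.
It is injective, because $\lambda$ is transcendental and the two matrices generate a free group of rank two when $\lambda$ is replaced by $4$.
Its image is dense, because elementary matrices generate $\SL_2(\Z_p)$.
So $\alpha_\lambda$ is free and profinite.
It is defined by the inverse images $\Gamma_l$ of the principal congruence subgroups $G_l$,
which have index $(p^2-1)p^{3l-2}$.

We claim that the group \eqref{eq:H1} is free abelian.
It is the increasing union of the groups $H_l:=\Hom(\Gamma_l,\Z)$, whose ranks are finite and unbounded.
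Since the Lie algebra $\mathfrak{sl}_2(\Q_p)$ is perfect, the topological abelianization of $G_l$ has a finite order $e_l$.
Suppose that $\psi\in H_{l'}$, $l'\geq l$, has a nonzero integer multiple in $H_l$.
Then $\psi$ extends to a homomorphism $\Gamma_l\to\Q$.
Modulo $\Z$, this gives a character of $\Gamma_l/\Gamma_{l'}=G_l/G_{l'}$, so $e_l\psi\in H_l$.
Hence every subgroup of finite rank in $\bigcup_lH_l$ is finitely generated.
By Pontryagin's criterion \cite[Theorem 19.1]{Fuc}, the union is isomorphic to $\Z^{\oplus\infty}$.
The sequence in Lemma \ref{Lem:K} therefore splits, which gives the stated $K$-theory.

Suppose that the systems for $\lambda$ and $\mu$ are strongly orbit equivalent.
Let $\theta\colon\Lambda\to\Lambda'$ be given by Theorem \ref{Thm:rig}.
For a sequence $(g_j)$ in $\Lambda$, the conjugacy shows that $\rho_\lambda(g_j)\to1$ if and only if $\rho_\mu(\theta(g_j))\to1$.
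So $\theta$ extends to a topological isomorphism between two open subgroups of $\SL_2(\Z_p)$.
Such an isomorphism is analytic, and every automorphism of $\mathfrak{sl}_2(\Q_p)$ is conjugation by an element of ${\rm GL}_2(\Q_p)$.
Hence it preserves traces near the identity.
Let $g$ be the product of the two generators of $\F_2$, so that $\rho_\lambda(g)$ has trace $2+\lambda$.
For a suitable $r\geq1$, we have $g^r\in\Lambda$ and
\[{\rm tr}\,\rho_\lambda(g^r)={\rm tr}\,\rho_\mu(\theta(g^r))\in\Z[\mu].\]
The left hand side is a monic polynomial of degree $r$ in $\lambda$ with integer coefficients.
Thus $\lambda$ and $\mu$ are algebraically dependent.
\end{proof}

\end{document}
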